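\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\gx}{\mathfrak X}
\newcommand{\gc}{\mathfrak c}
\newcommand{\br}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\zex}{z_{\rm ex}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Reduction to factors without separability]
{On the reduction of non-separable von Neumann algebras to factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that type $\mathrm{III}_0$ is the only obstruction to reduction theory on
non-separable Hilbert spaces. Let $M$ be a von Neumann algebra without a summand of
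that type. Then $M$ and $M'$ are the algebras of continuous sections of a field of
factors, and of their commutants, over the spectrum of the centre. Moreover, von
Neumann's theorem holds for $M$ in its original form, with factors acting on one fixed
Hilbert space, whatever the dimension of that space. Both reductions preserve the
Murray--von Neumann and Connes types. The continuous reduction fails for every type
$\mathrm{III}_0$ algebra with diffuse centre, and we construct a type $\mathrm{III}_0$
algebra for which the second one fails too. The proofs rest on a commutation theorem
for non-normal representations, which also answers a question of Fidaleo and Zsid\'o.
\end{abstract}

\maketitle

\section{Introduction}

Our general reference is \cite{Ta}. The following conventions are used throughout:
\begin{itemize}
\item inner products $(\,\cdot\,|\,\cdot\,)$ are linear on the left, and $[S]$ is both
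the closed linear span of a set $S$ of vectors and the projection onto it;
\item $Z(M)$ and $M_h$ are the centre and the selfadjoint part of $M$, and
\emph{of countable type} means $\sigma$-finite;
\item a \emph{form} is a non-zero normal positive functional $\chi$; its support and
central support are $s(\chi)$ and $z(\chi)$, and $\chi_c:=\chi(c\,\cdot\,c)$ for a
projection $c$;
\item to \emph{paste} a bounded family $(a_n)$ along orthogonal central projections
$(z_n)$ is to take the sum $\sum_n z_na_n$;
\item $M$ is in \emph{standard form} if some conjugation $J$ satisfies $JMJ=M'$ and
$JzJ=z^*$ for $z\in Z(M)$;
\item $\gc$ is the cardinality of the continuum, and $\gc^+$ its successor.
\end{itemize}

Let $K$ be a separable Hilbert space, and $M$ a von Neumann algebra on $L^2(\nu,K)$
with centre $L^\infty(\nu)$. Von Neumann's theorem (\cite{vN}; \cite{Sa}, Chapter 3)
provides factors $M_x\subset\cb(K)$ such that $M$ consists of the operator fields with
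values in $M_x$, and $M'$ of those with values in $M_x'$. There are two classical ways
of asking for such a theorem without separability:
\begin{itemize}
\item[(I)] extend the characters of $Z(M)$ to a continuous field of factor
representations of $M$, and recover $M$ as the continuous sections;
\item[(II)] keep von Neumann's statement, and let $K$ be arbitrary.
\end{itemize}
Fidaleo and Zsid\'o review both programmes in \cite{FZ}, Section 2. They report (I) as
achieved for semifinite algebras, and (II) only in the separable case. For this reason
they work with a Hilbert module over the centre instead of with its fibres.

We carry out both programmes for all algebras without a type $\mathrm{III}_0$ summand,
and show that in both this restriction is needed.

Section \ref{s2} describes earlier work and Section \ref{s3} collects preliminaries. In
Section \ref{s4} we prove that $M$ and $M'$ generate each other's commutant in every
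cyclic representation which respects the linear relations of a vector (Theorem
\ref{comm}). This answers the question left open at the end of Section 5 of \cite{FZ}.
Section \ref{s5} selects a vector adapted to the type of $M$.

The main results are in the last two sections. Theorem \ref{cont} settles (I): the fibre
at a character is a factor exactly when the character is isolated or lies outside the
type $\mathrm{III}_0$ part. Theorem \ref{const} is von Neumann's theorem for
non-separable $K$ in the absence of such a part. Theorem \ref{counter} is a type
$\mathrm{III}_0$ counterexample with $\dim K=\gc^+$. No additional set-theoretic axiom
is used.

\section{The problem of reduction to factors}\label{s2}

For (I) one takes a normal conditional expectation $E:M\to Z(M)$ and considers the states
$\om\circ E$, where $\om$ is a character of $Z(M)$. For a finite algebra and its
centre-valued trace these are factor states (Wright 1954, \cite{W}). The semifinite case
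is also known (Str\u atil\u a--Zsid\'o 1972--73, \cite{SZ1}; see the introduction of
\cite{Ri} for parallel work of Halpern). If $M$ is of type III and of countable type,
the fibres are of type III on a dense open set (Halpern 1978, \cite{H}). In that paper
factors are reached by restricting to a separable subalgebra, or by decomposing
$\om\circ E$ once more. Corollary \ref{states} below says when $\om\circ E$ is itself a
factor state.

When the centre is $\ell^\infty$, the fibres are ultraproducts. Their commutants were
found by Raynaud \cite{Ra}. Ando and Haagerup \cite{AH} proved that the ultrapower of a
type $\mathrm{III}_\lambda$ factor is a factor exactly when $\lambda\ne0$. This is the
model for Theorem \ref{cont}. We use their type $\mathrm{III}_0$ theorem, and we follow
them in basing the type $\mathrm{III}_1$ case on homogeneity of the state space.

Much more is known if one gives up continuity and also lets the Hilbert space vary with
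the point. Choquet theory then yields decompositions into factors (Teleman 1976,
\cite{Te}). For algebras with a cyclic and separating vector they can be made to
preserve the type (Riedel 1984, \cite{Ri}). Henrichs \cite{He} obtained irreducible
decompositions by replacing the natural fibre representations with other ones. For
tracial algebras there is a recent model-theoretic treatment \cite{BIT}. Our Theorem
\ref{meas} belongs to this line, and borrows Henrichs' idea of changing the fibres. It
is included to show what survives in type $\mathrm{III}_0$.

As for (II), liftings were used to disintegrate operators on a constant non-separable
field in \cite{VW} and \cite{Ke}. We know of no earlier general reduction to factors in
that setting. The difficulty is that each operator and each vector brings its own
exceptional null set, and there are uncountably many of them.

\section{Preliminaries on fibres and modular spectra}\label{s3}

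Let $M\subset\cb(H)$ be a von Neumann algebra whose centre $Z$ is of countable type.
Every von Neumann algebra is a direct sum of such algebras (see also Remark
\ref{general}). Put $N:=Z'$ and $\ca:=C^*(M,M')$, so that $\ca''=N$. Fix a faithful
normal state $\mu$ of $Z$, viewed as a measure on the spectrum $\Omega$ of $Z$. Its null
sets are the nowhere dense sets. Thus ``almost everywhere'' (a.e.) means ``on a dense
open set''.

Let $\gx$ be the set of $\zeta\in H$ for which $z\mapsto(z\zeta|\zeta)$ is dominated by a
multiple of $\mu$. It is invariant under $N$, and it is a Hilbert $Z$-module for the
inner product determined by
\[
\mu\big(z\,(\zeta|\zeta')_Z\big)=(z\zeta|\zeta'),\qquad z\in Z .
\]
We write $|\zeta|_Z:=(\zeta|\zeta)_Z^{1/2}$. For $\om\in\Omega$, let $H_\om$ be the
Hausdorff completion of $\gx$ for $\om((\,\cdot\,|\,\cdot\,)_Z)$, and $\zeta_\om$ the image
of $\zeta$. Then $\pi_\om(T)\zeta_\om:=(T\zeta)_\om$ is a representation of $N$, with
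$\pi_\om(z)=\om(z)$ on $Z$. Since $\|\zeta\|^2=\int\|\zeta_\om\|^2d\mu$, we have in $\gx$
\begin{equation}\label{ae}
\sum_n\|\zeta^n-\zeta\|^2<\infty\quad\Longrightarrow\quad
\zeta^n_\om\to\zeta_\om\ \text{ a.e.}
\end{equation}

Call $\xi\in\gx$ \emph{normalised} if $|\xi|_Z=1$. Such vectors exist and are cyclic for
$N$. Each gives a normal conditional expectation $\Phi(T):=(T\xi|\xi)_Z$ of $N$ onto $Z$.
With $e:=[Z\xi]$, the map $x\mapsto x\xi$ identifies the module $Ne$ of \cite{FZ} with
$\gx$, and its fibres $(H_{e,\om},\pi_{e,\om})$ with $(H_\om,\pi_\om)$.

For a form $\chi$, let $\sigma^\chi$ be its modular group on $s(\chi)Ms(\chi)$, $M_\chi$
its centraliser, and $\Sp\chi$ the spectrum of $\log\Delta_\chi$. The spectral subspace
of $\sigma^\chi$ for a compact interval $I$ is denoted by $M^\chi(I)$. Recall that
$M^\chi(I)^*=M^\chi(-I)$ and $M^\chi(I)M^\chi(I')\subset M^\chi(I+I')$. Also,
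$M^\chi(I)\subset\sum_kM^\chi(I_k)$ if the interiors of the $I_k$ cover $I$. We say that
$\chi$
\begin{itemize}
\item \emph{has gap} $r>0$ if $\Sp\chi\cap(-r,r)=\{0\}$;
\item is \emph{lacunary} if it has some gap;
\item is \emph{extremal} if $M_\chi'\cap s(\chi)Ms(\chi)=Zs(\chi)$.
\end{itemize}
The local version of Connes' invariant is
\[
\Gamma_\om(M):=\bigcap\{\Sp\chi\,;\ \om(z(\chi))=1\}.
\]
For a factor this is the Connes spectrum $\Gamma(M)$. In type $\mathrm{III}_\lambda$ it is
$\{0\}$, $\mathbb Z\log\lambda$ or $\br$, according as $\lambda=0$, $0<\lambda<1$ or
$\lambda=1$ \cite{C}. Almost every $\om$ belongs to one of the parts of type
$\mathrm I_n$ ($n$ finite), $\mathrm I_\infty$, $\mathrm{II}_1$, $\mathrm{II}_\infty$,
$\mathrm{III}$. That symbol, together with $\Gamma_\om(M)$, is the \emph{type of $M$ at
$\om$}.

We shall use three known results.

\smallskip\noindent
(RV) \emph{If $R_1\subset R_2$ are von Neumann algebras, $\eta$ is separating for $R_2$,
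and $(R_1)_h\eta$ is dense in $(R_2)_h\eta$, then $R_1=R_2$} \cite{RV}. Indeed, on
$[R_2\eta]$ the two algebras have the same modular conjugation.

\smallskip\noindent
(HS) \emph{Let $\widetilde M$ be the crossed product of a $W^*$-algebra $M$ by a modular
group. To each form $\chi$ of $M$ there corresponds a form $\hat\chi$ of $Z(\widetilde M)$,
equal to $\chi$ on $Z(M)$, such that}
\[
\inf\{\|\chi_1(u^*\,\cdot\,u)-\chi_2\|\,;\ u\in M\text{ unitary}\}=\|\hat\chi_1-\hat\chi_2\| .
\]
This is the main theorem of \cite{HS}, which extends \cite{CS}. It needs no separability.

\smallskip\noindent
(AH) \emph{The Ocneanu ultrapower $G^{\mathcal U}$ of a type $\mathrm{III}_0$ factor $G$ of
countable type is not a factor. If $\psi$ is a faithful lacunary state of $G$, the
centraliser of $\psi^{\mathcal U}$ is $(G_\psi)^{\mathcal U}$} (\cite{AH}, Sections 6 and 4).

\section{A commutation theorem for non-normal representations}\label{s4}

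In this section $M\subset\cb(H)$ and $0\ne\xi\in H$ are arbitrary. The use of real
subspaces comes from Rieffel and Van Daele \cite{RV}. It was adapted to Hilbert modules
in \cite{SZ2}.

Put $f:=[M'\xi]\in M$ and $f':=[M\xi]\in M'$. On $ff'H$ the algebras $fMf$ and $f'M'f'$
act faithfully as mutual commutants, with $\xi$ cyclic and separating. Let
$S=J\Delta^{1/2}$ and $\sigma$ be the associated modular objects. Let
$j:fMf\to f'M'f'$ be the antilinear isomorphism induced by $J$, and write
$\sigma_g:=\int g(t)\sigma_t\,dt$ for $g\in L^1(\br)$. With $\gamma(t):=1/\cosh\pi t$, put
\[
\beta(a):=j(\sigma_\gamma(faf)),\quad a\in M;\qquad
\beta'(b):=\sigma_\gamma(j^{-1}(f'bf')),\quad b\in M' .
\]
Exchanging $M$ and $M'$ exchanges $\beta$ and $\beta'$.

\begin{prop}\label{wit}
Let $a\in M_h$ and $T:=i(faf-\beta(a))$. For $n\ge1$ there are $y_n,r_n\in fMf$ and
projections $h_n,k_n\in fMf$ such that $\|y_n\|\le n$, $\|r_n\|\le1/n$ and
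\begin{equation}\label{rel}
\begin{aligned}
y_n\xi&=h_nT\xi,& \xi-h_n\xi&=r_n^*T\xi,\\
y_n^*\xi&=k_nT\xi,& \xi-k_n\xi&=r_nT\xi .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We work on $ff'H$. Since $\int\gamma(t)e^{ist}dt=1/\cosh(s/2)$, we have
$\beta(a)\xi=2\Delta(1+\Delta)^{-1}faf\xi$. Hence
$T\xi=i(1-\Delta)(1+\Delta)^{-1}faf\xi$, and this vector is fixed by $S$. So the operator
$b\xi\mapsto bT\xi$, $b\in f'M'f'$, is symmetric. Its closure $Y=v|Y|$ is affiliated with
$fMf$, and $Y\xi=Y^*\xi=T\xi$. Take
\[
k_n:=1_{[0,n]}(|Y|),\quad h_n:=1_{[0,n]}(|Y^*|),\quad y_n:=Yk_n,\quad
r_n:=g_n(|Y|)v^*,
\]
where $g_n(t):=t^{-1}1_{(n,\infty)}(t)$.
\end{proof}

Subalgebras of $M$ and $M'$ will be needed in Section \ref{s7}, so we allow them now.

\begin{defin}\label{adm}
Unital $C^*$-subalgebras $A\subset M$, $B\subset M'$ are an \emph{admissible pair} if
\begin{itemize}
\item $f\in A$, $f'\in B$, $j(fAf)=f'Bf'$, and $\sigma_g(fAf)\subset A$ for all $g\in L^1(\br)$;
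\item the operators of Proposition \ref{wit} lie in $A$ for a dense set of $a\in A_h$, and
the symmetric condition holds for $B$.
\end{itemize}
A representation $\pi$ of $C^*(A,B)$ with cyclic unit vector $\eta$ \emph{respects the
relations of} $\xi$ if $T\xi=0$ implies $\pi(T)\eta=0$ for $T\in C^*(A,B)$.
\end{defin}

The pair $(M,M')$ is admissible. For $\pi$ as in the definition we put
\[
P:=\pi(A)'',\quad Q:=\pi(B)'',\quad p:=[P'\eta]\in P,\quad G:=pPp .
\]
The state $\psi:=(\,\cdot\,\eta|\eta)$ of $P$ has support $p$.

\begin{thm}\label{comm}
If $(A,B)$ is admissible and $(\pi,H_\pi,\eta)$ respects the relations of $\xi$, then $P'=Q$.
\end{thm}

\begin{proof}
Take $a\in A_h$ in the dense set of Definition \ref{adm}, with $T$ as in Proposition
\ref{wit}. The relations \eqref{rel} hold for $\eta$. In particular $\pi(h_n)\eta\to\eta$ and
$\pi(k_n)\eta\to\eta$. For $c\in P'_h$ we get
\[
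(\pi(T)\eta\,|\,c\,\pi(h_n)\eta)=(\pi(y_n)\eta|c\eta)=(c\eta|\pi(y_n^*)\eta)
=(c\,\pi(k_n)\eta\,|\,\pi(T)\eta).
\]
In the limit, $(\pi(T)\eta|c\eta)$ is real. Since $\pi(f)\eta=\eta$, it follows that
\begin{equation}\label{proj}
(\pi(a)\eta|c\eta)=\re(\pi(\beta(a))\eta|c\eta),\qquad a\in A_h,\ c\in P'_h ,
\end{equation}
first for a dense set of $a$ and then for all. Regard $H_\pi$ as a real Hilbert space.
Then \eqref{proj} says that $\pi(\beta(a))\eta$ is the projection of $\pi(a)\eta$ onto
$V:=\overline{P'_h\eta}$.

Put $q:=[P\eta]\in P'$. As $qc\eta=qcq\eta$, the projection $q$ leaves $V$ invariant, so it
commutes with the projection onto $V$. Hence $\pi(\beta(A_h))\eta\subset qV$. If
$\zeta\in qV$ is real-orthogonal to this subspace, then $\zeta\perp P\eta$ by \eqref{proj},
and $\zeta=0$. Therefore
\begin{equation}\label{dense}
\overline{(qP'q)_h\eta}=qV=\overline{\pi(\beta(A_h))\eta}\subset\overline{Q_h\eta}.
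\end{equation}
In particular $pqH_\pi\subset[Q\eta]$. For $x\in P$ and $y\in Q$ we obtain
$pxy\eta=ypx\eta\in[Q\eta]$. Since $\eta$ is cyclic, $[P'\eta]=[Q\eta]$. By symmetry
$[Q'\eta]=[P\eta]$, which shows that $q\in Q$.

Now \eqref{dense} and (RV) give $qQq=qP'q$. As $[QqH_\pi]=H_\pi$, there are partial
isometries $v_\iota\in Q$ with $v_\iota^*v_\iota\le q$ and $\sum v_\iota v_\iota^*=1$. For
$c\in P'$ all the operators $v_\iota^*cv_{\iota'}$ lie in $qQq$. Hence $c\in Q$.
\end{proof}

Let $A_c$ be the $C^*$-algebra of those $a\in fAf$ for which $t\mapsto\sigma_t(a)$ is norm
continuous. It is the closed span of the elements $\sigma_g(a)$, $a\in fAf$, and it is
$\sigma$-invariant.

\begin{prop}\label{mod}
Under the hypotheses of Theorem \ref{comm}, $p$ commutes with $\pi(A_c)$. The homomorphism
$\Theta:A_c\ni a\mapsto\pi(a)p\in G$ has weakly dense range, and
$\sigma^\psi_t\circ\Theta=\Theta\circ\sigma_t$.
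\end{prop}

\begin{proof}
Let $a\in A_c$ be entire analytic and $b:=j(\sigma_{-i/2}(a^*))\in B$. Then $a\xi=b\xi$ and
$b^*\xi=\sigma_i(a)^*\xi$, and the same relations hold for $\eta$. By the first, $\pi(a)$
leaves $[Q\eta]=pH_\pi$ invariant. So $p$ commutes with $\pi(A_c)$. The two relations
together give $\psi(\pi(xa))=\psi(\pi(\sigma_i(a)x))$ for $x\in A$. Thus $\psi\circ\Theta$ is a
KMS state for $\sigma$, and only the density remains to be proved.

Let $\zeta\in\overline{G_h\eta}$ be real-orthogonal to $\Theta(A_c)_h\eta$. For $b\in B_h$ we
have $\beta'(b)\in A_c$. The symmetric version of \eqref{proj}, in which $Q'=P$, gives
$(\pi(b)\eta|\zeta)=\re(\pi(\beta'(b))\eta|\zeta)=0$. Since $\zeta\in pH_\pi=[Q\eta]$, we get
$\zeta=0$. Now apply (RV).
\end{proof}

\begin{rem}\label{family}
We may replace $\xi$ by a family $(\xi_\iota)$ of vectors with orthogonal central supports,
reading $T\xi=0$ as ``$T\xi_\iota=0$ for all $\iota$''. All the objects above are then direct
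sums, which exist because the bounds in Proposition \ref{wit} are uniform. The proofs do
not change.
\end{rem}

Here is the equality asked about in \cite{FZ}, in the notation of that paper.

\begin{cor}
Let $N$ be any type $\mathrm I$ $W^*$-algebra, $e\in N$ an abelian projection of central
support $1$, and $M\supset Z(N)$ a $W^*$-subalgebra. Then
$\pi_{e,\om}(M)''=\pi_{e,\om}(M'\cap N)'$ for every character $\om$ of $Z(N)$.
\end{cor}

\begin{proof}
Represent $N$ as $Z(N)'$. Write $e=\sum_\iota[Z(N)\xi_\iota]$, where the $\xi_\iota$ have
orthogonal supports in $Z(N)$. Let $x\in Ne$. If $T\in N$ annihilates all $x\xi_\iota$, then
$Tx=0$, so $\pi_{e,\om}(T)x_\om=0$. By Theorem \ref{comm} and Remark \ref{family}, the
equality holds on the $C^*(M,M')$-invariant subspace generated by $x_\om$. Applying this to
$M\otimes\mathbb M_n\subset N\otimes\mathbb M_n$ and to a column $(x_1,\dots,x_n)$, we get it
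on every finitely generated invariant subspace. So the compressions of
$c\in\pi_{e,\om}(M)'$ and $c'\in\pi_{e,\om}(M')'$ to each such subspace commute. In the strong
limit, $cc'=c'c$.
\end{proof}

\section{Normal forms adapted to the type}\label{s5}

The next two propositions carry arguments of Connes \cite{C} over to algebras with centre.
We give proofs, since direct integrals are not yet at our disposal.

\begin{prop}\label{min}
If $\f$ is an extremal form and $z(\f)\le z(\chi)$, then $\Sp\f\subset\Sp\chi$.
\end{prop}

\begin{proof}
Suppose that $[t-2\eps,t+2\eps]$ misses $\Sp\chi$, and let $x\in M^\f([t-\eps,t+\eps])$. The
modular group of $\chi\oplus\f$ on $M\otimes\mathbb M_2$ acts on the corner $s(\chi)Ms(\f)$.
Let $Y$ be a spectral subspace of this corner for an interval of length $\eps$. Then
$YxY^*\subset M^\chi([t-2\eps,t+2\eps])=0$. The right support $r_Y$ of $Y$ commutes with
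$M_\f$, so it belongs to $Zs(\f)$. Hence $r_Yx=r_Yxr_Y=0$. The supremum of all the $r_Y$ is
$z(\chi)s(\f)=s(\f)$, so $x=0$.
\end{proof}

\begin{prop}\label{lac}
Let $\chi$ be a faithful form with $\Sp\chi\cap[-\delta,\delta]=\{0\}$, and $C:=Z(M_\chi)$.
Call a compact interval short if its length is at most $\delta$.
\begin{itemize}
\item[(i)] For $I$ short and $c\in C$ a projection, there is a projection $\alpha_I(c)\in C$
with $xc=\alpha_I(c)x$ for all $x\in M^\chi(I)$.
\item[(ii)] $M_\chi'\cap M=C$. Thus, for a projection $0\ne c\in C$, the form $\chi_c$ is
extremal if and only if $Cc=Zc$.
\item[(iii)] For every $r>0$ there is a projection $0\ne c\in C$ such that $\chi_c$ is
extremal or has gap $r$.
\item[(iv)] If $M$ is a factor and $C$ has no minimal projection, then $M$ is of type
$\mathrm{III}_0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The space $Y:=M^\chi(I)$ is an $M_\chi$-bimodule, and $Y^*Y,YY^*\subset M_\chi$. So the
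left support $\alpha_I(c)$ of $Yc$ lies in $C$. It is orthogonal to $\alpha_I(1-c)$, because
$(1-c)Y^*Yc=0$. This gives the formula.

(ii) The algebra $M_\chi'\cap M$ is $\sigma^\chi$-invariant. So it suffices to show that an
element $x$ of it vanishes if $x\in M^\chi(I)$, with $I$ short and $0\notin I$. Both $x^*x$ and
$xx^*$ lie in $M_\chi$, so they commute with $x$ and $x^*$. Hence
$(xx^*)^2=(x^*x)(xx^*)=(x^*x)^2$, and $xx^*=x^*x$. In the GNS space this gives
$\|\Delta_\chi^{1/2}x\xi_\chi\|=\|x\xi_\chi\|$. As $I$ lies on one side of $0$, $x=0$.

(iii) Let $I$ be short, $Y:=M^\chi(I)$, and $0\ne c\in C$ a projection. If $cYc$ does not
commute with $C$, then $(1-d)cYcd\ne0$ for a projection $d\in C$. By (i), the projection
$c':=c(1-d)\alpha_I(cd)$ is then non-zero, and $c'Yc'=0$. Applying this to finitely many
intervals in turn and cutting down, we may assume that $M^\chi([-r-\delta,r+\delta])$
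commutes with $C$.

If $\chi$ does not have gap $r$, then $Y:=M^\chi(I)\ne0$ for a short $I\subset[\delta,r]$. Its
left support $c\in C$ commutes with $Y$. Cutting down again, we may assume $c=1$. Suppose
that $M^\chi([-\ell,\ell])$ commutes with $C$, where $\ell\ge r+\delta$. For
$y\in M^\chi([\ell-\delta,\ell+\delta])$ we have $Y^*y\subset M^\chi([0,\ell])$. So
$Y^*(yd-dy)=0$ for $d\in C$, that is, $yd=dy$. Thus $\ell$ can be increased by $\delta/2$. By
induction $M$ commutes with $C$, and $\chi$ is extremal by (ii).

(iv) By (ii) and (iii), $\Gamma(M)=\{0\}$. Suppose that $M$ is semifinite, and let $h$ be the
density of $\chi$. Differences of spectral values of $\log h$ belong to $\Sp\chi$, so
$\log h$ has an isolated spectral value. The corresponding spectral projection is minimal
in $C$, a contradiction.
\end{proof}

Say that $M$ is \emph{transitive} if any two forms which agree on $Z(M)$ are approximately
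unitarily equivalent in norm.

\begin{prop}\label{trans}
{\rm(i)} If $M$ has no lacunary form, then $M$ is transitive.

{\rm(ii)} If $M$ is properly infinite and transitive, then $\Sp\chi=\br$ for every form $\chi$.
\end{prop}

\begin{proof}
(i) Passing to a corner which supports the two given forms, we may assume that $M$ has a
faithful form $\f$. In the crossed product $\widetilde M$, let $e^{itD}$ implement
$\sigma_t^\f$. The dual action $\theta$ translates $D$, and its fixed point algebra is $M$.
By (HS) it suffices to show that $\theta$ is trivial on $Z(\widetilde M)$.

The relative commutant of the $e^{itD}$ is $M_\f\overline\otimes L^\infty(\br)$, with $D$ as
the real coordinate. So $Z(\widetilde M)\subset Z(M_\f)\overline\otimes L^\infty(\br)$. Let
$\Sigma$ be the spectrum of $Z(M_\f)$. If $\theta$ is not trivial on $Z(\widetilde M)$,
smoothing yields a selfadjoint $c\in Z(\widetilde M)$ which is a non-constant, norm-smooth
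function $\br\to C(\Sigma)$. After translating $c$, changing its sign and adding a constant,
we have $c(0)(y_0)=0<c'(0)(y_0)$ for some $y_0\in\Sigma$.

Hence there are $\delta>0$ and a clopen neighbourhood $q$ of $y_0$ with the following
property. For $y\in q$, the function $t\mapsto c(t)(y)$ increases strictly on
$[-2\delta,2\delta]$, and it has a zero $d(y)\in[-\delta,\delta]$ depending continuously on
$y$. Regard $q$ and $d$ as elements of $Z(M_\f)$. The modular group of
$\chi:=\f(qe^{-d}\,\cdot\,)$ is implemented by $e^{itD_1}$, where $D_1:=(D-d)q$.

In $q\widetilde Mq$, the central projection $q1_{(0,\infty)}(c)$ majorises
$1_{(0,\delta]}(D_1)$ and is orthogonal to $1_{[-\delta,0]}(D_1)$. Applying $\theta$, we obtain
\[
1_{(s,s+\delta]}(D_1)\,x\,1_{[s-\delta,s]}(D_1)=0,\qquad x\in qMq,\ s\in\br .
\]
If $x\in M^\chi([2\eps,\delta])$, with $0<2\eps<\delta$, then $x$ maps the spectral subspace of
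$D_1$ for $[s-\eps,s]$ into that for $[s+\eps,s+\delta]$. So $x=0$. Thus $\chi$ has gap
$\delta$, contrary to the assumption.

(ii) We use the standard bimodule $L^2(M)$, where $\xi_\chi$ is the positive vector
representing $\chi$. Let $\lambda>0$, and let $v_1,v_2\in M$ be isometries with orthogonal
ranges. The positive vector
\[
\zeta:=(1+\lambda)^{-1/2}\big(v_1\xi_\chi v_1^*+\lambda^{1/2}v_2\xi_\chi v_2^*\big)
\]
represents a form which agrees with $\chi$ on the centre. By transitivity and the
Powers--St\o rmer inequality, $u_n\zeta u_n^*\to\xi_\chi$ for some unitaries $u_n$. The
element $x:=v_2v_1^*$ satisfies $\zeta x=\lambda^{1/2}x\zeta\ne0$. So $x_n:=u_nxu_n^*$
satisfies
\[
\|\xi_\chi x_n-\lambda^{1/2}x_n\xi_\chi\|\to0,\qquad \|x_n\xi_\chi\|\to\|x\zeta\|>0 .
\]
The first limit gives $(1-s(\chi))x_n\xi_\chi\to0$. Hence both limits persist for
$y_n:=s(\chi)x_ns(\chi)$. Since $\xi_\chi y_n=\Delta_\chi^{1/2}y_n\xi_\chi$, we get
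$\log\lambda\in\Sp\chi$.
\end{proof}

\begin{defin}
Let $z_1$ be the largest central projection under which no lacunary form is supported. Let
$z_0$ be the largest central projection of type III which, for every $r$, is the central
support of a form with gap $r$ (and $z_0=0$ if there is none). We call $Mz_1$ and $Mz_0$ the
\emph{type $\mathrm{III}_1$ part} and the \emph{type $\mathrm{III}_0$ part} of $M$, and we put
$\zex:=1-z_0-z_1$.
\end{defin}

These projections exist, because forms with orthogonal central supports can be added.
Clearly $z_0z_1=0$, and $Mz_1$ is of type III. By Propositions \ref{min}--\ref{trans}, the
terminology agrees with that of Connes when $M$ is a factor.

\begin{prop}\label{choice}
There is a normalised vector $\xi$ whose form $\f:=(\,\cdot\,\xi|\xi)$ on $M$, with support
$f$, has the following properties.
\begin{itemize}
\item[(i)] $\f$ is extremal on $M\zex$. On the semifinite part it is a trace of $fMf$, and
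on the type $\mathrm I$ part $f$ is abelian.
\item[(ii)] $\f$ is lacunary on $Mz_0$. For each $n$ there are projections
$c_{n,k}\in Z(M_\f)$, $1\le k\le2^n$, with sum $fz_0$ and $\Phi(c_{n,k})=2^{-n}z_0$.
\end{itemize}
\end{prop}

\begin{proof}
We treat the summands separately. On the semifinite part take a normalised $\xi_0$ and a
finite projection $f\le[M'\xi_0]$ of full central support, abelian on the type I part. The
algebra $fMf$ has a separating vector. So its trace extending $\mu$ is a vector form.

On the type III part every form is a vector form. Multiplying a form by a non-singular
central density does not affect its modular group. So it is enough to find suitable forms
of full central support.

Suppose that a central projection $0\ne z\le\zex$ supports no extremal form. Then $Mz$ is of
type III. By Proposition \ref{lac}(iii), each non-zero central $z'\le z$ supports forms with
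arbitrarily large gaps. Exhaustion gives $z\le z_0$, which is absurd. A second exhaustion
now proves (i).

On $Mz_0$ take any lacunary form of central support $z_0$. No extremal form lives on $Mz_0$:
by Proposition \ref{min} it would have spectrum $\{0\}$, and so be a trace on a corner. By
Proposition \ref{lac}(ii), $Z(M_\f)c\ne Zc$ for every non-zero projection
$c\in Z(M_\f)z_0$. Under this condition, Maharam's lemma (\cite{Fr}, 331B) gives for each
such $c$ a projection $c'\le c$ in $Z(M_\f)$ with $\Phi(c')=\Phi(c)/2$. Repeated halving
yields the $c_{n,k}$.
\end{proof}

\section{Reduction by continuous fields}\label{s6}

Fix $\xi$ as in Proposition \ref{choice}, and put
\[
K_\om:=[\pi_\om(\ca)\xi_\om],\qquad \rho_\om:=\pi_\om|_{K_\om}\text{ on }\ca,\qquad
M_\om:=\rho_\om(M)'' .
\]
Thus $(\rho_\om,K_\om,\xi_\om)$ is the GNS representation of $\om\circ\Phi$. It respects the
relations of $\xi$. So Section \ref{s4} applies with $(A,B)=(M,M')$, and we use its notation,
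with $P=M_\om$ and $\eta=\xi_\om$. Since $p$ has central support $1$, the algebra $P$ is a
factor if and only if $G$ is. In each of the next three proofs we cut $M$ down by the
central projection named in the statement.

\begin{prop}\label{ex}
If $\om(\zex)=1$, then $M_\om$ is a factor. For almost all such $\om$, its type is the type
of $M$ at $\om$.
\end{prop}

\begin{proof}
We claim that for each $a\in fMf$ some unitary $u\in M_\f$ satisfies
\begin{equation}\label{move}
\Phi\big(|uau^*-a|^2\big)\ge\Phi\big(|a-\Phi(a)f|^2\big).
\end{equation}
We may assume $\Phi(a)=0$. The weakly closed convex hull of the $uau^*$ has a unique element
$b$ minimising $\|b\xi\|$. It commutes with $M_\f$, so $b=\Phi(b)f=0$. Hence, for each central
projection $z$ with $az\ne0$, some $u$ satisfies $\re\f(za^*uau^*)<\frac12\f(za^*a)$. By
exhaustion and pasting we find $u$ with $\re\Phi(a^*uau^*)\le\frac12\Phi(a^*a)$. This is
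\eqref{move}.

Let $y\in G$ commute with $G_\psi$. Choose $a\in M_c$ with $\|(y-\Theta(a))\eta\|<\eps$, and
$u$ as in \eqref{move}. Since $\Theta(u)\in G_\psi$, evaluating \eqref{move} at $\om$ shows that
$\Theta(a)\eta$ is within $2\eps$ of $\mathbb C\eta$. So $y$ is a scalar. Thus $P$ is a factor
and $\psi$ is extremal. By Proposition \ref{min},
\[
\Gamma(P)=\Sp\psi,\qquad
\Gamma_\om(M)=\bigcap\{\Sp\f_z\,;\ z\in Z\text{ a projection},\ \om(z)=1\}.
\]

For a bounded open interval $I$ with rational ends, let $z_I$ be the largest central
projection $z$ with $\Sp\f_z\cap I=\emptyset$. By pasting, some $x_I\in M^\f(\bar I)$ has
central support $1-z_I$. If $\om(z_I)=1$, then $\Sp\psi$ misses $I$, by Proposition
\ref{mod}. Outside one null set, $\om(z_I)=0$ implies $\om(\Phi(x_I^*x_I))>0$. In that case
$\Theta(x_I)\ne0$, and $\Sp\psi$ meets $\bar I$. Hence $\Gamma(P)=\Gamma_\om(M)$ a.e.

Under the infimum of the $z_I$ with $0\notin\bar I$, the form $\f$ is a trace of $fMf$. So for
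almost every $\om$ in the type III part, $\om(z_I)=0$ for one such $I$. Then
$\Gamma(P)\ne\{0\}$, and $P$ is of type III.

On the semifinite part $\psi$ is a trace of $G$, and $M_c=fMf$. So $p$ is central in the
factor $\rho_\om(f)P\rho_\om(f)$, and $p=\rho_\om(f)$. On the type I part, $G=\mathbb Cp$. On
the type II part, $fMf$, and hence $G$, contains unital copies of all $\mathbb M_{2^n}$. On
the properly infinite part, $M$, and hence $P$, contains two isometries with orthogonal
ranges. The finite part has a countable central partition on each piece of which the unit
is a finite sum of projections subequivalent to $f$. In type $\mathrm I_n$ it is a sum of $n$
projections equivalent to $f$. These relations pass to $P$ and determine its type.
\end{proof}

\begin{prop}\label{one}
If $\om(z_1)=1$, then $M_\om$ is a factor of type $\mathrm{III}_1$, and $\Gamma_\om(M)=\br$.
\end{prop}

\begin{proof}
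The last assertion follows from Proposition \ref{trans}. For $T_1,T_2\in\ca$ and a unitary
$u\in M$, consider the $Z$-linear map
\[
F_u(a):=\Phi(T_2^*T_2)\,\Phi(T_1^*u^*auT_1)-\Phi(T_1^*T_1)\,\Phi(T_2^*aT_2),\qquad a\in M .
\]
Put $m_u:=\sup\{F_u(a)\,;\ a\in M_h,\ \|a\|\le1\}\in Z$. This set is upward directed, by
pasting, so $\mu(m_u)=\|\mu\circ F_u\|$. As $F_1$ vanishes on $Z$ and $M$ is transitive,
$\inf_u\mu(m_u)=0$. Pasting unitaries, we find for each $n$ a unitary $u\in M$ with
\begin{equation}\label{unif}
\|F_u(a)\|\le\|a\|/n,\qquad a\in M_h .
\end{equation}
Evaluate at $\om$ and use Kaplansky's density theorem. We find that any two vector states
of $P$ are approximately unitarily equivalent. In particular $P$ is a factor. Both $M$ and
$M'$ contain two isometries with orthogonal ranges, so $P$ and $P'$ are properly infinite.
Hence all forms of $P$ are vector forms, and $P$ is transitive. By Proposition
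\ref{trans}(ii), $\Gamma(P)=\br$.
\end{proof}

\begin{prop}\label{zero}
{\rm(i)} Let $(\pi,H_\pi,\eta)$ be a cyclic representation of $\ca$ which respects the
relations of $\xi$, with $\pi(z_0)=1$ and $(\pi(c_{n,k})\eta|\eta)=2^{-n}$ for all $n,k$. If
$\pi(M)''$ is a factor, then it is of type $\mathrm{III}_0$.

{\rm(ii)} If $\om(z_0)=1$ and $\om$ is not isolated, then $M_\om$ is not a factor.
\end{prop}

\begin{proof}
(i) Put $C:=Z(M_\f)$. By Proposition \ref{mod}, $\psi$ inherits the gap of $\f$. Choose $g$
with integral $1$ whose Fourier transform is supported in the gap. Then $\sigma_g$ and
$\sigma^\psi_g$ are the normal expectations onto the centralisers. So $\Theta(M_\f)$ is weakly
dense in $G_\psi$. By Dixmier's approximation theorem, $\Theta$ intertwines the
centre-valued traces of $M_\f$ and $G_\psi$. Hence
\begin{equation}\label{centre}
Z(G_\psi)\text{ is the weak closure of }\Theta(C).
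\end{equation}
Because of the partitions $\Theta(c_{n,k})$, this algebra has no minimal projection.
Proposition \ref{lac}(iv) applies to $G$.

(ii) Suppose that $G$ is a factor. It is of type $\mathrm{III}_0$ by (i). By (AH),
$G^{\mathcal U}$ has a non-trivial central projection, and this projection lies in
$Z((G_\psi)^{\mathcal U})=Z(G_\psi)^{\mathcal U}$. Let $t\in(0,1)$ be its value under
$\psi^{\mathcal U}$.

For each short interval $I$ with rational ends, choose countably many elements of $M^\f(I)$
whose images under $\Theta$ have the same joint left support as $\Theta(M^\f(I))$. This is
possible since $G$ is of countable type. Enumerate all the chosen elements as
$x_1,x_2,\dots$. By \eqref{centre}, projections of $Z(G_\psi)$ are strong limits of images of
projections of $C$. So the central projection above provides projections $d_n\in C$ for
which the inequalities
\begin{equation}\label{small}
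|\Phi(d_n)-t|<1/n,\qquad \Phi\big(|x_kd_n-d_nx_k|^2\big)<1/n\quad(k\le n)
\end{equation}
hold at the point $\om$. They also hold on a clopen neighbourhood of $\om$, given by a
projection $w_n\in Z$. As $\om$ is not isolated, we can arrange $w_n\downarrow0$. Paste:
\[
d:=\sum_n(w_n-w_{n+1})d_n\in C .
\]
Under $w_n$, the projection $d$ satisfies \eqref{small} with weak inequalities. Hence
$\psi(\Theta(d))=t$, and $\Theta(d)$ commutes with every $\Theta(x_k)$.

For $x\in M^\f(I)$ we have $xd-dx=(\alpha_I(d)-d)x$, by Proposition \ref{lac}(i). By the
choice of the $x_k$, the element $\Theta(\alpha_I(d)-d)$ therefore annihilates all of
$\Theta(M^\f(I))$. The spaces $M^\f(I)$ span a dense subspace of $M_c$. So $\Theta(d)$ is a
non-trivial central projection of $G$, a contradiction.
\end{proof}

A bounded field $F_\om\in\cb(K_\om)$ is called \emph{continuous} (\emph{measurable}) if all
the functions
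\[
\om\longmapsto\big(F_\om\rho_\om(T_1)\xi_\om\,\big|\,\rho_\om(T_2)\xi_\om\big),\qquad T_1,T_2\in\ca,
\]
are continuous (measurable). Its \emph{integral} is the operator $a\in\cb(H)$ for which
$(aT_1\xi|T_2\xi)$ is the $\mu$-integral of this function. It exists by the Schwarz
inequality.

\begin{thm}\label{cont}
Let $M\subset\cb(H)$ be a von Neumann algebra with centre of countable type, and let
$(K_\om,\rho_\om,M_\om)_{\om\in\Omega}$ be as above.
\begin{itemize}
\item[(i)] $M_\om$ is a factor if and only if $\om(z_0)=0$ or $\om$ is isolated.
\item[(ii)] $M_\om'=\rho_\om(M')''$ for every $\om$.
\item[(iii)] The map $a\mapsto(\rho_\om(a))_\om$ is an isomorphism of $M$ onto the bounded
continuous fields with values in $M_\om$, and of $M'$ onto those with values in $M_\om'$.
\item[(iv)] Any other normalised vector gives the same subspaces $K_\om\subset H_\om$ almost
everywhere.
\item[(v)] For almost every $\om$ with $\om(z_0)=0$, the factor $M_\om$ has the type of $M$ at
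$\om$, and it is in standard form if $M$ is.
\end{itemize}
\end{thm}

\begin{proof}
At an isolated point, $M_\om$ is the corresponding factor summand of $M$. So (i) and the
statement on types follow from Propositions \ref{ex}--\ref{zero}. Theorem \ref{comm} gives (ii).

For (iii), $a$ is the integral of the continuous field $\rho_\om(a)$, so the map is injective.
Let $F_\om\in M_\om$ be bounded and continuous. Its integral $a$ commutes with $M'$, hence
$a\in M$. Replace $T_1$ by $zT_1$, $z\in Z$, in the definition of $a$. We see that the
coefficients of $F_\om$ and of $\rho_\om(a)$ agree almost everywhere, hence everywhere. The
same argument, together with (ii), applies to $M'$.

If $\xi'$ is normalised, then $\ca\xi$ and $\ca\xi'$ are both dense in $H$. By \eqref{ae}, for
almost every $\om$ each of $\xi_\om,\xi'_\om$ lies in the cyclic subspace of the other. This
proves (iv).

Finally, let $J$ put $M$ in standard form. Then $J_\om\zeta_\om:=(J\zeta)_\om$ is a conjugation
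of $H_\om$ which exchanges $\pi_\om(M)$ and $\pi_\om(M')$. By (iv), applied to $J\xi$, it leaves
$K_\om$ invariant almost everywhere. Then $J_\om M_\om J_\om=M_\om'$ by (ii).
\end{proof}

\begin{cor}\label{states}
Let $M$ have centre $Z$ of countable type, and let $E:M\to Z$ be any normal conditional
expectation. For $\om$ in a dense open subset of $\Omega$, the state $\om\circ E$ is factorial
if and only if $\om(z_0)=0$ or $\om$ is isolated. If $z_0=0$, then $E$ can be chosen so that
every $\om\circ E$ is factorial.
\end{cor}

\begin{proof}
Put $M$ in standard form. Then $\mu\circ E$ is given by a normalised vector $\xi'$. The GNS
algebra of $\om\circ E$ is isomorphic to the algebra generated by $\pi_\om(M)$ on
$[\pi_\om(\ca)\xi'_\om]$. Apply Theorem \ref{cont}(i) and (iv).
\end{proof}

\begin{rem}\label{general}
If $Z$ is not of countable type, split it into summands that are, and choose $\xi_\iota$ in
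each by Proposition \ref{choice}. Let $\Phi$ be the direct sum of the expectations. The
unitaries in \eqref{move} and \eqref{unif} can be chosen summand by summand. With Remark
\ref{family}, the same proofs show that $\om\circ\Phi$ gives a factor, with commutant
generated by $M'$, at \emph{every} character $\om$ of $Z$ outside the type
$\mathrm{III}_0$ part.
\end{rem}

On the type $\mathrm{III}_0$ part one can still obtain factors, at the price of continuity.

\begin{thm}\label{meas}
For $M$ as in Theorem \ref{cont}, there are pure states $\psi_\om$ of $\ca$, extending the
characters $\om\in\Omega$, such that $\psi_\om(T)=\om(\Phi(T))$ a.e.\ for each $T\in\ca$. In
the GNS representation of $\psi_\om$, the algebra $M$ generates a factor and $M'$ generates
its commutant. Almost everywhere this factor has the type of $M$ at $\om$. The integrals of
the bounded measurable fields with values in these factors, or in their commutants, are
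exactly the elements of $M$, or of $M'$.
\end{thm}

\begin{proof}
Consider the states of $\ca$ which agree with $\om\circ\Phi$ on every unital
$C^*$-subalgebra on which $\om\circ\Phi$ is pure. They form a non-empty closed face. Let
$\psi_\om$ be an extreme point of it. It is pure, it extends $\om$, and it equals
$\om\circ\Phi$ if the latter is pure. By Theorem \ref{cont} this happens when $\om(z_0)=0$.

If $T\xi=0$, then $\om\circ\Phi$ is a character of $C^*(1,T^*T)$, so $\psi_\om(T^*T)=0$. Thus
Theorem \ref{comm} applies, and irreducibility makes the two commutants factors.

Fix $T\in\ca$. The projection $[Z\xi]$ belongs to $\ca''$ and maps $w\xi$ to $\Phi(w)\xi$. So we
can choose inductively selfadjoint contractions $t_n\in\ca$ such that
\[
\|t_nw\xi-\Phi(w)\xi\|\le2^{-n}
\]
for all words $w$ of length at most $n$ in $T,T^*,t_1,\dots,t_{n-1}$. Put
$\ca_0:=C^*(1,T,t_1,t_2,\dots)$. By \eqref{ae}, for almost every $\om$ the operators
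$\pi_\om(t_n)$ converge strongly on $[\pi_\om(\ca_0)\xi_\om]$ to the projection onto
$\mathbb C\xi_\om$. Then $\om\circ\Phi$ is pure on $\ca_0$, and $\psi_\om(T)=\om(\Phi(T))$.

In particular $\psi_\om(c_{n,k})=2^{-n}$ a.e.\ on the type $\mathrm{III}_0$ part, so
Proposition \ref{zero}(i) gives the type there. Measurable fields and their integrals are
defined as before. The last assertion follows by commutation, as in Theorem
\ref{cont}(iii).
\end{proof}

\section{The reduction on a constant Hilbert space}\label{s7}

Let $(X,\nu)$ be a complete probability space, $K$ a Hilbert space, and
$H:=L^2(\nu,K)=L^2(\nu)\otimes K$. Let $M\subset\cb(H)$ be a von Neumann algebra whose centre
is the diagonal algebra $Z=L^\infty(\nu)$, and take $\mu=\int\cdot\,d\nu$. By the structure of
the type I algebra $Z(M)'$, every von Neumann algebra is spatially a direct sum of algebras
of this kind.

A bounded field $F:X\to\cb(K)$ \emph{represents} $a\in\cb(H)$ if, for each $\zeta\in H$, we have
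$(a\zeta)(x)=F(x)\zeta(x)$ a.e.

\begin{defin}\label{vn}
A \emph{von Neumann reduction} of unital $C^*$-subalgebras $A\subset M$, $B\subset M'$ is a
family of representations $\rho_x:C^*(A,B)\to\cb(K)$, $x\in X$, such that
\begin{itemize}
\item[(a)] each $T\in C^*(A,B)$ is represented by $x\mapsto\rho_x(T)$;
\item[(b)] for each $\zeta\in H$ there is a null set outside of which $\rho_x(T)\zeta(x)=0$
for all $T\in C^*(A,B)$ with $T\zeta=0$;
\item[(c)] almost everywhere, $M_x:=\rho_x(A)''$ is a factor with commutant $\rho_x(B)''$.
\end{itemize}
\end{defin}

This is what the classical theory provides when $H$ is separable and $A,B$ are separable and
weakly dense. In that case (b) follows from (a).

\begin{thm}\label{const}
Let $K$ have any uncountable dimension $\kappa$, and let $M$ have no type $\mathrm{III}_0$
part. Then any $\kappa$ elements of $M$, and any $\kappa$ elements of $M'$, lie in
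$C^*$-subalgebras $A\subset M$ and $B\subset M'$ which have a von Neumann reduction such that
\begin{align*}
M&=\{a\,;\ a\text{ is represented by a field with }F(x)\in M_x\text{ a.e.}\},\\
M'&=\{a\,;\ a\text{ is represented by a field with }F(x)\in M_x'\text{ a.e.}\}.
\end{align*}
Almost every $M_x$ has the type of $M$ at the character $\om_x$ which a fixed lifting of
$L^\infty(\nu)$ assigns to $x$.
\end{thm}

\begin{proof}
The lifting theorem (\cite{Fr}, 341K) gives characters $\om_x\in\Omega$ such that
$\om_x(z)=z(x)$ a.e.\ for each $z\in Z$. A null set of $\Omega$ lies in clopen sets of
arbitrarily small measure, so its preimage in $X$ is null. We write $H_x,\pi_x,\zeta_x$ for the
objects attached to $\om_x$.

The module $\gx$ consists of the essentially bounded elements of $H$. The constant functions
embed $K$ isometrically in each $H_x$. Approximation by simple functions and \eqref{ae} show
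that $\zeta_x=\zeta(x)$ a.e.\ for each $\zeta\in\gx$. Fix an orthonormal basis
$(\eps_i)_{i<\kappa}$ of $K$, and take $\xi$ as in Proposition \ref{choice}.

We shall construct factors on subspaces $K_x\subset H_x$, and then move each $K_x$ onto $K$.
The move must disturb each basis vector only on a null set.

\smallskip\noindent
\emph{Step 1. A triangular system.}
We choose by recursion contractions $a_\alpha\in M$, $b_\alpha\in M'$ and a $Z$-orthonormal
family $\zeta^\alpha\in\gx$, $\alpha<\kappa$. Let $I_\alpha$ denote the countable set of those $i$
with $(\zeta^\alpha|\eps_i)_Z\ne0$. At stage $\alpha$ put
\[
r_\alpha:=1-[Z\zeta^\beta;\,\beta<\alpha]\in N,\qquad d_\alpha:=\sup|r_\alpha ab\xi|_Z ,
\]
the supremum being over all contractions $a\in M$, $b\in M'$. The sets $I_\beta$, $\beta<\alpha$,
do not cover $\kappa$, so $r_\alpha$ fixes some $\eps_i$. As $MM'\xi$ is total, $d_\alpha$ has
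support $1$. By pasting, choose $a_\alpha,b_\alpha$ with
$|r_\alpha a_\alpha b_\alpha\xi|_Z\ge d_\alpha/2$. Let $\zeta^\alpha$ be the pointwise
normalisation of $r_\alpha a_\alpha b_\alpha\xi$.

The family $(d_\alpha)$ is decreasing, so it takes only countably many values. Hence, outside a
single null set, $\om_x(d_\alpha)>0$ for all $\alpha$. There we have
\begin{equation}\label{tri}
\big((a_\alpha b_\alpha\xi)_x\big|\zeta^\alpha_x\big)\ne0,\qquad
\big((a_\alpha b_\alpha\xi)_x\big|\zeta^\beta_x\big)=0\qquad(\alpha<\beta<\kappa).
\end{equation}
By Bessel's inequality, each $i$ belongs to only countably many $I_\alpha$.

\smallskip\noindent
\emph{Step 2. The algebras $A$ and $B$.}
First, $M$ is generated by $Z$ and $\kappa$ elements. To see this, for a finite set
$s\subset\kappa$ let $a_s\in L^\infty(\nu,\mathbb M_s)$ be the compression of $a\in M$. For each
rational open ball $O\subset\mathbb M_s$, choose by pasting a contraction $a\in M$ for which
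$\{x\,;\,a_s(x)\in O\}$ is largest modulo null sets. Given a contraction $b\in M$, pasting
finitely many of these yields a contraction whose compression is uniformly close to $b_s$.
So their $Z$-linear span is weakly dense in $M$. The same holds for $M'$.

Start with these generators, the prescribed elements, and all $a_\alpha,b_\alpha$. Add $1$,
$f$, $f'$ and the countably many fixed elements used in Propositions \ref{ex} and \ref{one}.
These are the central projections, the $x_I$, and the matrix units and partial isometries
which witness the type. Enlarge the two sets to $*$-algebras $D\subset M$ and $D'\subset M'$
over $\mathbb Q(i)$, of cardinality at most $\kappa$, stable under the following countably
many operations:
\begin{itemize}
\item $a\mapsto j(faf)$, $b\mapsto j^{-1}(f'bf')$, and $a\mapsto\sigma_g(faf)$ for $g$ in a
countable dense subset of $L^1(\br)$;
\item the choices made in Proposition \ref{wit}, for $M$ and for $M'$;
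\item a choice of $u$ in \eqref{move} for each $faf\zex$ with $a\in D$;
\item a choice of $u\in Mz_1$ in \eqref{unif} for each $n$ and all $T_1,T_2$ in the ring
$\mathcal D$ generated by $D\cup D'$.
\end{itemize}
The norm closures $A,B$ of $D,D'$ are an admissible pair. Put
$K_x:=[\pi_x(\mathcal D)\xi_x]$. By Theorem \ref{comm}, $\pi_x(A)$ and $\pi_x(B)$ generate
mutual commutants on $K_x$.

The arguments in the fibre in Propositions \ref{ex} and \ref{one} use only Proposition
\ref{mod}, the fixed elements just listed, and the inequalities \eqref{move} and
\eqref{unif} for dense sets of $a\in A_c$ and $T_1,T_2\in C^*(A,B)$. So they apply to $(A,B)$.
Thus these commutants are factors, and the first has the required type almost everywhere.

\smallskip\noindent
\emph{Step 3. Moving $K_x$ onto $K$.}
Let $S_x:=\{i\,;\,\eps_i\in K_x\}$, and let the set of \emph{defects} at $x$ be
\[
W_x:=(\kappa\setminus S_x)\sqcup\{T\in\mathcal D\,;\ (T\xi)_x\notin[\eps_i;\,i\in S_x]\}
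\ \subset\ \kappa\sqcup\mathcal D .
\]
Since $Z\mathcal D\xi$ is total in $H$, \eqref{ae} shows that each $i$ belongs to $S_x$ a.e.
Each $T\xi$ involves only countably many basis vectors. So every $w\in\kappa\sqcup\mathcal D$
is a defect only on a null set.

Choose disjoint countably infinite sets $\Lambda_w\subset\kappa$, one for each
$w\in\kappa\sqcup\mathcal D$. Put
\[
\Lambda_x:=\bigcup_{w\in W_x}\Lambda_w,\qquad I_x:=\bigcup_{\alpha\in\Lambda_x}I_\alpha,\qquad
L_x:=[\eps_i;\ i\in S_x\setminus I_x]\subset K\cap K_x .
\]
A given $i$ can be put into $I_x$ by only countably many $w$. Hence $\eps_i\in L_x$ a.e., and
therefore
\begin{equation}\label{inL}
\zeta_x=\zeta(x)\in L_x\ \text{ a.e.,\quad for each }\zeta\in\gx .
\end{equation}

We claim that $K\ominus L_x$ and $K_x\ominus L_x$ have the same dimension whenever \eqref{tri}
holds at $x$. If $W_x=\emptyset$, both are zero. Otherwise put
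$\lambda:=|\Lambda_x|=\aleph_0|W_x|$.

The space $K\ominus L_x$ has a basis indexed by $(\kappa\setminus S_x)\cup I_x$, a set of
cardinality at most $\lambda$. The set $I_x$ is infinite, since it supports infinitely many
$Z$-orthonormal vectors. Each of its points lies in only countably many $I_\alpha$, so
$|I_x|\ge\lambda$. Thus $\dim(K\ominus L_x)=\lambda$.

The space $K_x$ is spanned by $L_x$, the $\eps_i$ with $i\in S_x\cap I_x$, and the $(T\xi)_x$
with $T\in W_x$. So $\dim(K_x\ominus L_x)\le\lambda$. The orthonormal vectors $\zeta^\alpha_x$,
$\alpha\in\Lambda_x$, are orthogonal to $L_x$. By \eqref{tri}, the vectors
$(a_\alpha b_\alpha\xi)_x$, $\alpha\in\Lambda_x$, are then linearly independent modulo $L_x$. So
$K_x\ominus L_x$ is infinite-dimensional. Also by \eqref{tri}, none of these $\zeta_x^\alpha$ is
orthogonal to $K_x\ominus L_x$. Each basis vector of that space is orthogonal to all but
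countably many of them. Hence $\dim(K_x\ominus L_x)\ge\lambda$, and the claim follows.

Consequently, for almost every $x$ there is a unitary $U_x:K_x\to K$ which is the identity
on $L_x$.

\smallskip\noindent
\emph{Step 4. The reduction.}
Let $q_x$ be the projection of $H_x$ onto $K_x$, and put
\[
F_a(x):=U_xq_x\pi_x(a)U_x^*,\qquad a\in N .
\]
By \eqref{inL}, applied to $\zeta$ and $a\zeta$, we have $F_a(x)\zeta(x)=(a\zeta)(x)$ a.e.\ for
$\zeta\in\gx$. Any $\zeta\in H$ is brought into $\gx$ by a strictly positive scalar function. So
$F_a$ represents $a$.

The maps $\rho_x(T):=F_T(x)$ are representations of $C^*(A,B)$. On the remaining null set we
define them arbitrarily. Condition (a) has just been checked, and (c) is Step 2. Condition
(b) follows from \eqref{inL}, because $T\zeta=0$ implies $\pi_x(T)\zeta_x=0$ for every $x$.

If $a\in M$, then $F_a(x)$ commutes with $\rho_x(B)$, so $F_a(x)\in M_x$. Conversely, an
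operator represented by a field with values in $M_x$ commutes with $Z$ and with $B$, so it
belongs to $M$. The argument for $M'$ is symmetric.
\end{proof}

If $M$ and $M'$ have cardinality at most $\dim K$, the theorem gives a von Neumann reduction
of $(M,M')$ itself. This can fail in type $\mathrm{III}_0$.

\begin{thm}\label{counter}
There is a type $\mathrm{III}_0$ von Neumann algebra $M$ on a space $L^2(\nu,K)$, with centre
$L^\infty(\nu)$ and $|M|=|M'|=\dim K=\gc^+$, such that $(M,M')$ has no von Neumann reduction.
\end{thm}

\begin{proof}
Let $X$ and $Y$ be two copies of the group $\mathbb T^{\gc^+}$, with the product measure on the
completed product $\sigma$-algebra. Denote their coordinate functions by $v_\alpha$ and
$u_\alpha$, respectively. Define a unitary on $L^2(X\times Y)$ by $(Wg)(x,y):=g(x,x^{-1}y)$, so
that $u_\alpha Wu_\alpha^*=v_\alpha W$.

Let $R$ be the Powers factor of type $\mathrm{III}_{1/\mathrm e}$, acting on the GNS space
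$(H_R,\xi_R)$ of its Powers state. The modular group has period $2\pi$. Its eigenspaces
$R_n$, $n\in\mathbb Z$, are non-zero, and $R_0$ is a factor. Put $K:=H_R\otimes L^2(Y)$, and on
$H_R\otimes L^2(X\times Y)=L^2(X,K)$ consider
\[
M:=\{a\otimes W^ng\,;\ n\in\mathbb Z,\ a\in R_n,\ g\in L^\infty(X\times Y)\}'',\qquad
\xi:=\xi_R\otimes1 .
\]
The vector $\xi$ is cyclic. Since $W$ preserves the measure, its state $\f$ satisfies the KMS
condition for $\mathrm{Ad}(\Delta_R^{it}\otimes1)$ on the generators. So $\xi$ is separating,
this group is $\sigma^\f$, and $M_\f=R_0\overline\otimes L^\infty(X\times Y)$. The cardinalities
are as stated, because $(\gc^+)^{\aleph_0}=\gc^+$.

The centre of $M$ consists of the $W$-invariant elements of $L^\infty(X\times Y)$. A non-trivial
character of $X$ differs from $1$ almost everywhere. So Fourier expansion in $y$ gives
$Z=L^\infty(X)$. By Proposition \ref{lac}(ii) and (iii), every non-zero central projection $z$
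supports forms with arbitrarily large gaps. The spaces $(R_n\otimes W^n)z$ generate a
$\sigma^\f$-invariant copy of $R$ in $Mz$. It is the range of a normal conditional expectation,
so $Mz$ is not semifinite. Hence $z_0=1$.

Suppose that $(\rho_x)$ is a von Neumann reduction of $(M,M')$. Let $\eta:=\xi_R\otimes1\in K$
be the constant value of $\xi$. Call $x$ \emph{good for} $\alpha$ if $M_x$ is a factor, $x$ is
outside the null set given by (b) for $\xi$, and
\[
\rho_x(u_\alpha)\eta=\xi_R\otimes u_\alpha,\qquad \rho_x(v_\alpha)\eta=x_\alpha\eta .
\]
Almost every $x$ is good for $\alpha$. Every null set lies in one which depends on countably
many coordinates. So there are a countable set $s_\alpha\ni\alpha$ and a point
$x^\alpha\in\mathbb T^{s_\alpha}$ all of whose extensions to $X$ are good for $\alpha$.

By the $\Delta$-system lemma (\cite{Ku}, Theorem II.1.6), $\gc^+$ of the sets $s_\alpha$ have
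the same pairwise intersection $s$. There are only $\gc$ possible pairs
$(x^\alpha|_s,x^\alpha_\alpha)$. So two of these indices $\alpha\ne\beta$ give the same pair. A
common extension $x$ of $x^\alpha$ and $x^\beta$ is good for both, and $x_\alpha=x_\beta$.

The restriction of $\rho_x$ to $[\rho_x(\ca)\eta]$ respects the relations of $\xi$. So
Proposition \ref{mod} applies to it, and $G$ is a factor. Put $w:=u_\alpha^*u_\beta\in M_\f$.
For $a\in M^\f(\{n\})$ we have $waw^*=(v_\alpha^*v_\beta)^na$, and $\Theta(v_\alpha^*v_\beta)$ is
the unit of $G$. These eigenspaces span a dense subspace of $M_c$. Hence $\Theta(w)$ is central
in $G$, so it is a scalar. It follows that $\rho_x(u_\alpha)\eta$ and $\rho_x(u_\beta)\eta$ are
proportional. But they are the orthonormal vectors $\xi_R\otimes u_\alpha$ and
$\xi_R\otimes u_\beta$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} H. Ando, U. Haagerup, \emph{Ultraproducts of von Neumann algebras},
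J. Funct. Anal. \textbf{266} (2014), 6842--6913.

\bibitem{BIT} I. Ben Yaacov, T. Ibarluc\'ia, T. Tsankov, \emph{Extremal models and direct
integrals in affine logic}, arXiv:2407.13344.

\bibitem{C} A. Connes, \emph{Une classification des facteurs de type III},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{CS} A. Connes, E. St\o rmer, \emph{Homogeneity of the state space of factors of type
$\mathrm{III}_1$}, J. Funct. Anal. \textbf{28} (1978), 187--196.

\bibitem{FZ} F. Fidaleo, L. Zsid\'o, \emph{On the reduction theory of $W^*$-algebras by Hilbert
modules}, arXiv:2409.15029.

\bibitem{Fr} D. H. Fremlin, \emph{Measure Theory}, Vol. 3, Torres Fremlin, 2002.

\bibitem{HS} U. Haagerup, E. St\o rmer, \emph{Equivalence of normal states on von Neumann
algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem{H} H. Halpern, \emph{Normal expectations and integral decomposition of type III von
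Neumann algebras}, Pacific J. Math. \textbf{78} (1978), no. 2.

\bibitem{He} R. W. Henrichs, \emph{Decomposition of invariant states and nonseparable
$C^*$-algebras}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 159--181.

\bibitem{Ke} E. T. Kehlet, \emph{Disintegration theory on a constant field of non-separable
Hilbert spaces}, Math. Scand. \textbf{43} (1978), 353--362.

\bibitem{Ku} K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{vN} J. von Neumann, \emph{On rings of operators. Reduction theory},
Ann. of Math. \textbf{50} (1949), 401--485.

\bibitem{Ra} Y. Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces},
J. Operator Theory \textbf{48} (2002), 41--68.

\bibitem{Ri} N. Riedel, \emph{Disintegration of KMS-states and reduction of standard von Neumann
algebras}, Pacific J. Math. \textbf{111} (1984), no. 2.

\bibitem{RV} M. A. Rieffel, A. Van Daele, \emph{The commutation theorem for tensor products of
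von Neumann algebras}, Bull. London Math. Soc. \textbf{7} (1975), 257--260.

\bibitem{Sa} S. Sakai, \emph{$C^*$-Algebras and $W^*$-Algebras}, Springer, 1971.

\bibitem{SZ1} \c S. Str\u atil\u a, L. Zsid\'o, \emph{An algebraic reduction theory for
$W^*$-algebras}, I, J. Funct. Anal. \textbf{11} (1972), 295--313; II, Rev. Roumaine Math.
Pures Appl. \textbf{18} (1973), 407--460.

\bibitem{SZ2} \c S. Str\u atil\u a, L. Zsid\'o, \emph{The commutation theorem for tensor products
over von Neumann algebras}, J. Funct. Anal. \textbf{165} (1999), 293--346.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I, II}, Springer, 1979 and 2003.

\bibitem{Te} S. Teleman, \emph{On reduction theory}, Rev. Roumaine Math. Pures Appl.
\textbf{21} (1976), 465--486.

\bibitem{VW} J. Vesterstr\o m, W. Wils, \emph{Direct integrals of Hilbert spaces II},
Math. Scand. \textbf{26} (1970), 89--102.

\bibitem{W} F. B. Wright, \emph{A reduction for algebras of finite type},
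Ann. of Math. \textbf{60} (1954), 560--570.

\end{thebibliography}

\end{document}
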